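# Avalanche sizes of an elastic interface to two loops: depinning and statics

Claude

*Autonomous unpublished manuscript*

## Abstract

The universal scaling functions of avalanches of an elastic interface are known to first order in $\epsilon=4-d$. Here I compute the avalanche size distribution to order $\epsilon^2$, in closed form, both at depinning and for shocks of the ground state. The calculation rests on an exactly solvable extension of the Brownian force model, in which the force increments are correlated. Its instanton equation is matrix-valued, and its stationary state is given by a determinant. Static and dynamic avalanches coincide at one loop. At two loops I find that they differ, and that the difference is not accounted for by the different roughness exponents.

Keywords: avalanches, depinning, shocks, functional renormalization, Brownian force model

## 1 Introduction and review

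Consider an interface driven by a harmonic well,
$$\partial_t u_{xt}=f_{xt}-(Ku)_{xt}+F(u_{xt},x),\qquad K=m^2-\nabla^2,\quad f=m^2w .\tag{1}$$
The pinning force is Gaussian and uncorrelated in $x$. Its correlator in $u$ is
$$\Delta(u)=\Delta(0)-\sigma|u|+\tfrac12 g u^2+\tfrac16 h|u|^3+\dots\tag{2}$$
Let $\rho(S)$ be the stationary density of avalanches of size $S$ per unit total force, and define
$$Z(\lambda)=\int dS\,\rho(S)\,(e^{\lambda S}-1).$$
Statistical translational symmetry gives $Z=\lambda/m^2+O(\lambda^2)$. In terms of $s=S/S_m$, with $S_m=\langle S^2\rangle/2\langle S\rangle$, the density becomes a universal function $p(s)$. Its generating function is normalized as $z(\lambda)=\lambda+\lambda^2+\dots$

Dobrinevski's thesis [1] solves the Brownian force model (BFM), where only $\sigma$ is kept, for monotonous driving (see also [2]). It then obtains size and duration distributions, and average shapes, to one loop. The one-loop size distribution is due to Le Doussal, Middleton and Wiese [3,4,5], and was tested numerically in [6]. Later work on shapes [7] and on correlations between avalanches [8] remains at one loop; see [9] for a review.

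The functional renormalization group (FRG) for $\Delta$ itself is known to two [10] and three [11] loops. A two-loop size distribution was called for in [3,6] and in the outlook of [1], which asks whether static and dynamic avalanches differ at that order. To my knowledge it has not been obtained.

The main results are the following.

- In section 2, I extend the exact solution of the BFM to a landscape with correlated increments, eq. (5). I also obtain its stationary state, eq. (6).
- In sections 3 and 4, I derive the bare two-loop generating function for any convex elastic kernel, eqs. (13), (14) and (18).
- In sections 5 and 6, I renormalize it for short-ranged elasticity. The universal scaling function is (23), and the difference between statics and depinning is (28).
- In section 7, I give the two-loop action for general avalanche observables at depinning.

The calculation is at the level of the perturbative FRG. It uses the standard premise that each loop order depends on the disorder only through the derivatives of $\Delta$ at $0^+$. At depinning this follows from monotonicity [1,10]; in the statics it is the usual working hypothesis. Apart from this, I take over the one-loop correction to $\Delta$, the value of $\zeta$, the static BFM and standard loop integrals. The known two-loop FRG equations serve as a check.

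## 2 A Brownian force landscape with random slopes

### 2.1 Model and units

The constant $\Delta(0)$ can be absorbed in a shift of $u$ and does not affect avalanches. The remaining dimensionless couplings are
$$g\,m^{-\epsilon},\qquad \sigma h\,m^{-2\epsilon},\qquad \sigma^2\Delta''''(0^+)\,m^{-3\epsilon},\ \dots$$
They count as one, two and three loops, and are of order $\epsilon$, $\epsilon^2$ and $\epsilon^3$ at the fixed point. We thus need the coefficients of $g$, $g^2$ and $\sigma h$ in $Z$. These can be read off from any landscape in which $g$ and $h$ vary independently, whatever their signs. From now on $\sigma=1$.

Take a finite lattice, with $K$ symmetric, positive definite, and $K_{xy}\le0$ for $x\ne y$. Set
$$\partial_uF(u,x)=\xi(u,x)-a_x(u),$$
where $\xi$ is white noise of strength $2$. The *slopes* $a_x(u)$ are independent and piecewise constant. Each is redrawn at rate $r$ per unit length from a law $q$, which gives weights $\frac23,\frac16,\frac16$ to $0,\pm\sqrt{3v}$. I take $v$ small enough that $K+a$ is always positive.

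Then $-\Delta''(u)=2\delta(u)+ve^{-r|u|}$, so
$$g=-v,\qquad h=vr.\tag{3}$$
The first five moments of $q$ are Gaussian. Non-Gaussian cumulants therefore enter only at orders $v^3$ and $v^2r$, which are three-loop orders. For $r=0$ this is the random-mass representation of the one-loop vertex used in [5].

For two independent draws $a,a'$ from $q$, I will often use
$$\langle Y(a,a')-Y(a,a)\rangle=-v\,\partial_a\partial_{a'}Y(0,0)+O(v^2).\tag{4}$$

### 2.2 Solution for monotonous driving

Start from a Middleton state with slopes $a$, and apply force steps $f_x\geq0$. Let $S_x$ be the resulting displacements, and define
$$V(f,a)=E\big[e^{\sum_x\lambda_xS_x}\,\varphi(a_{\rm final})\big].$$
The exact solution is $V=\exp(\sum_xf_x\mathcal U_x)\,\varphi$. The $\mathcal U_x(\lambda)$ are commuting matrices acting on functions of $a$, and they satisfy
$$\mathcal U_x^2-\sum_yK_{xy}\mathcal U_y-a_x\,\mathcal U_x+\mathcal L_x+\lambda_x=0.\tag{5}$$
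Here $\mathcal L_x\varphi=r(\langle\varphi\rangle_{a_x}-\varphi)$ generates the redrawing of $a_x$.

To see this, note that the forces and the slopes together form a Markov process, since the motion is monotonous. Its backward equation is
$$\sum_xf_x\Big[\partial_{f_x}^2-\sum_yK_{xy}\partial_{f_y}-a_x\partial_{f_x}+\mathcal L_x+\lambda_x\Big]V=0 .$$
Changing the mobility of site $x$ multiplies the $x$-th term by a constant. By the no-passing rule [12] it leaves the final state unchanged. Hence each term vanishes separately.

By the same rule, two successive steps are equivalent to their sum. After each step all forces vanish, and the landscape ahead depends on the past only through $a$. This gives the exponential form with commuting generators, and (5) follows.

For $r=0$, $\mathcal U_x$ is diagonal and equals the BFM instanton $\tilde u_x(a)$ of [1], with masses shifted by $a_x$. For a single site, (5) is the known quadratic equation for first passage of a Markov-modulated Brownian motion [13].

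### 2.3 Initial condition

In the stationary Middleton state the slopes are not distributed according to $q$. Their exact law $\pi$ is
$$\langle\varphi\rangle_\pi=\frac{1}{\det K}\Big\langle\det M\;e^{\sum_x f_x\mathcal U_x(0)}\varphi\Big\rangle_q\Big|_{f=0},\qquad M_{xy}=K_{xy}+(a_x-\partial_{f_x})\delta_{xy}.\tag{6}$$

The entries of $M$ commute, and at $\lambda=0$ the backward equations read $\sum_yM_{xy}\partial_{f_y}V=\mathcal L_xV$. Cramer's rule gives
$$\det M\,\partial_{f_i}V=\sum_x({\rm adj}\,M)_{ix}\,\mathcal L_xV .$$
The cofactor $({\rm adj}\,M)_{ix}$ does not contain $a_x$, so the right-hand side averages to zero under $q$. Thus $\langle\det M\,V\rangle_q$ is independent of $f$. As $f\to\infty$, $V\to\langle\varphi\rangle_\pi$, and $\langle\det(K+a)\rangle_q=\det K$ by multilinearity. This proves (6).

Let $C(a)=(K+a)^{-1}$. To first order in $r$, eq. (5) gives $\mathcal U_x(0)=\sum_yC_{xy}\mathcal L_y$. Therefore
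$$\langle\varphi\rangle_\pi=\langle D\varphi\rangle_q-\sum_{xy}\langle D\,C_{xx}C_{xy}\,\mathcal L_y\varphi\rangle_q,\qquad D(a)=\frac{\det(K+a)}{\det K}.$$
The weight $D$ is the determinant familiar from counting stationary points [14].

In the second term, $DC_{xy}$ is independent of $a_y$, and $\partial_{a_y}C_{xx}=-C_{xy}^2$. Using (4), we obtain through two loops
$$\langle\varphi\rangle_\pi=\langle D\varphi\rangle_q-h\sum_{xy}C_{xy}^3\,\partial_{a_y}\varphi\Big|_{a=0}.\tag{7}$$

## 3 Avalanche sizes at depinning

We need $Z=\langle\mathcal U_i1\rangle_\pi$ for uniform $\lambda$. Let $K$ be translation invariant, with $m=1$. At $a=0$ the instanton is $U=(1-b)/2$, with $b=\sqrt{1-4\lambda}$.

The dressed propagator is $G=(K+a-2\tilde u)^{-1}$. At $a=0$ it is $1/(k^2+b)$, where $k^2$ may be replaced by any elastic dispersion. Write $G_0=G_{xx}$ and $C_0=C_{xx}$. With $*$ denoting convolution and powers taken pointwise, define
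$$\delta=G_0-C_0,\qquad I=\sum_xG_{0x}^2,\qquad I_A=\sum_x(G*G)_{0x}G_{0x}^2,\qquad I_B=\sum_x(G*G)_{0x}^2G_{0x},$$
$$J_{bbb}=\sum_xG_{0x}^3,\qquad J_{b11}=\sum_xG_{0x}C_{0x}^2,\qquad J_{111}=\sum_xC_{0x}^3 .$$
We have $\partial_\lambda=b^{-1}\partial_U$, $\partial_UG_0=2I$ and $\partial_UJ_{bbb}=6I_A$.

The instanton extremizes
$$W(a,\lambda)=\tfrac12\tilde u(K+a)\tilde u-\sum_x\big(\tfrac13\tilde u_x^3+\lambda_x\tilde u_x\big).$$
Hence $\partial W/\partial\lambda_x=-\tilde u_x$ and $\partial W/\partial a_x=\tilde u_x^2/2$. Differentiating the instanton equation at $a=0$ gives
$$\partial_{a_y}\tilde u_x=-UG_{xy},\qquad \partial_{a_y}^2\tilde u_x=2UG_0G_{xy}+2U^2(G*G^2)_{xy}.\tag{8}$$
With subscripts on $W$ denoting slope derivatives, it follows that
$$W_y=\tfrac12U^2,\qquad W_{xy}=-U^2G_{xy},\qquad W_{yyy}=3U^2G_0^2+2U^3J_{bbb}.\tag{9}$$

### 3.1 Frozen slopes: the terms $g$ and $g^2$

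For $r\to0$, $Z$ equals $-\partial_\lambda\langle DW\rangle_q$ per site. Since $D$ is multilinear, its only derivatives that contribute are $D_x=C_0$ and $D_{xy}=C_0^2-C_{xy}^2$. The correction to $W$ per site is thus
$$\frac v2\,(W_{xx}+2C_0W_x)+\frac{v^2}8\sum_y\Big[W_{xxyy}+4C_0W_{xxy}+4(C_0^2-C_{xy}^2)W_{xy}\Big].$$

For general $a$, $W_{xx}=-\tilde u_x^2G_{xx}$. Using (8) and $\partial G=-G\,\partial(a-2\tilde u)\,G$, one finds
$$\partial_{a_y}G_{xx}=-G_{xy}^2-2U(G*G^2)_{xy},$$
$$\sum_x\partial_{a_y}^2G_{xx}=2G_0I+8UI_A+8U^2I_B+\frac{4UI(G_0+UI)}b .$$
The required sums are then
$$\sum_yW_{xy}=-\frac{U^2}b,\qquad \sum_yW_{xxy}=\frac{U^2(2G_0+I)}b,$$
$$\sum_yW_{xxyy}=-4U^2\Big[\frac{(G_0+UI)^2}b+G_0I+J_{bbb}+4UI_A+2U^2I_B\Big].$$
With $b+2U=1$, the correction to $W$ per site becomes
$$\frac g2U^2\delta-\frac{g^2U^2}2\Big[\frac{(\delta+UI)^2}b+Q\Big],\qquad Q=\delta I+J_{bbb}-J_{b11}+4UI_A+2U^2I_B.\tag{10}$$

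### 3.2 One change of slope: the term $h$

Let $a'$ differ from $a$ only at site $y$, and let primes denote quantities evaluated at $a'$. Write the corresponding element of $\mathcal U_x$ as $r\,q(a'_y)X_x(a,a')$. To first order in $r$, eq. (5) reads
$$(\tilde u_x+\tilde u'_x)X_x-[(K+a)X]_x+\delta_{xy}=0.$$
Subtracting the instanton equations for $a$ and $a'$ shows that its solution is
$$X_x=\frac{\tilde u_x-\tilde u'_x}{(a'_y-a_y)\,\tilde u'_y}.\tag{11}$$

The diagonal element is $\tilde u_x-r\sum_y[1-q(a_y)]G_{xy}$, and $X_x\to G_{xy}$ as $a'\to a$. Eqs. (4) and (7), together with translation invariance, now give
$$\delta_hZ=-h\,\partial_{a_y}\partial_{a'_y}\Big[D(a)\sum_xX_x\Big]+h\,J_{111}\frac Ub.\tag{12}$$

Here $\sum_x(\tilde u_x-\tilde u_x')=\partial_\lambda(W'-W)$. To the required order, $D=1+C_0a_y$ and $1/\tilde u_y'=(1+G_0a_y')/U$. By (9), the mixed derivative in (12) equals
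$$\frac1U\Big[\tfrac16\partial_\lambda W_{yyy}+\tfrac12(C_0+G_0)\partial_\lambda W_{yy}+C_0G_0\,\partial_\lambda W_y\Big]=\frac{U\delta I+UJ_{bbb}+2U^2I_A}b .$$
Thus $\delta_hZ=-hR/b$, with
$$R^{\rm dep}=U\delta I+U(J_{bbb}-J_{111})+2U^2I_A.\tag{13}$$
This is $O(\lambda^2)$, as statistical translational symmetry requires.

As at one loop [3], it is best to express $\lambda$ through $Z$. The Legendre transform removes the reducible term $(\delta+UI)^2/b$ from (10), and leaves
$$\lambda=Z-Z^2+gP-\frac{g^2}2\frac{d}{dZ}\big(Z^2Q\big)+hR,\qquad P=Z(\delta+ZI).\tag{14}$$
In (14), $U$ is replaced by $Z$ everywhere, so that $b=1-2Z$.

## 4 Static avalanches

### 4.1 Markov property and Lax equation

Since $K_{xy}\le0$ off the diagonal, the energy satisfies
$$H(u\vee u')+H(u\wedge u')\le H(u)+H(u'),$$
where $\vee$ and $\wedge$ are the pointwise maximum and minimum. If $H$ is lowered by an increasing function of $u$, for example by raising $f$, the ground state moves forward.

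Let $u$ be the present ground state, and $H_{\rm old}$ the energy at any earlier stage. Suppose that no configuration ahead of $u$ has a lower present energy. Then $H_{\rm old}(u\vee u')\ge H_{\rm old}(u)$, and hence $H_{\rm old}(u')\ge H_{\rm old}(u\wedge u')$ for every $u'$. Earlier ground states therefore impose no further condition on the landscape ahead of $u$. The slopes again form a Markov chain, with commuting generators $\mathcal U_x(\lambda)$.

A shock $u\to u+S$ occurs when two energies cross. Its rate is a density $\nu(a;S,a')$ of competing minima, times the speed at which the energy gap closes. For an increase of $f_i$ this speed is $S_i$. The off-diagonal elements of $\mathcal U_i$ thus form a gradient with respect to $\lambda_i$.

Now deform $K_{xx}\to K_{xx}-t$ at one site, choosing the origin so that $u_x>0$. The gap closes at speed $u_xS_x+S_x^2/2$, so the generator in $t$ is
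$$u_x\,\mathcal U_x+\tfrac12\partial_x\mathcal U_x-c.$$
Here $\partial_x=\partial/\partial\lambda_x$, and $c(a)=\frac12(\partial_x\mathcal U_x1)|_{\lambda=0}$ conserves probability. Steps in $t$ and in $f_i$ must commute. Using $[\mathcal U_i,u_x]=\partial_x\mathcal U_i$, this gives
$$\partial_t\,\mathcal U_i=(\partial_x\mathcal U_i)\,\mathcal U_x+\big[\mathcal U_i,\tfrac12\partial_x\mathcal U_x-c\big].\tag{15}$$
This is a many-site form of the Lax equation of Menon and Srinivasan; see also the multidimensional kinetic equations of Ouaki and Rezakhanlou [15].

At $r=0$ the solution is the BFM instanton [4], and $c=C_{xx}/2$. At order $r$, a shock with no change of slope acquires the factor $\exp(-r\sum_y[1-q(a_y)]S_y)$. This shifts $\lambda$, so the diagonal element is that of section 3.2, up to a $\lambda$-independent constant.

### 4.2 One change of slope

Define $X_i$ as before, and set $d_i=\tilde u_i-\tilde u_i'$. Commutativity of the generators gives $d_iX_x=d_xX_i$. The off-diagonal part of (15) is
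$$\partial_tX_i=\tilde u'_x\partial_xX_i+G_{ix}X_x+\tfrac12(G'_{xx}-G_{xx})X_i+\tfrac12d_i\,\partial_xX_x+(c-c')X_i .$$
Using $\partial_x(d_iX_x-d_xX_i)=0$ and $\partial_xX_i=\partial_iX_x$, it simplifies to
$$\partial_tX_i=\partial_i(\bar u_xX_x)+(c-c')X_i,\qquad \bar u=\tfrac12(\tilde u+\tilde u').\tag{16}$$

Introduce $\omega$ by $\omega^2=2(W'-W)/(a_y'-a_y)$, with $\omega\to\tilde u_y$ as $a'\to a$. Then $\partial_i\omega\propto d_i$ and $\partial_t\omega=\bar u_x\partial_x\omega$.

Since $X$ is a gradient parallel to $d$, it has the form $X_i=\chi(\omega,K)\,\partial_i\omega$. Eq. (16) reduces to $\partial_t\chi|_\omega=(c-c')\chi$. Hence $\chi\sqrt{D/D'}$ does not depend on the diagonal of $K$.

Let all $K_{xx}\to\infty$ at fixed $\omega$. Site $y$ then advances by $1/K_{yy}$ per unit force, in vanishingly small steps. So $X_y\simeq1/K_{yy}\simeq\partial_y\omega$, and the remaining factor is one:
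$$X_i=\sqrt{D(a')/D(a)}\;\partial_i\omega.\tag{17}$$

At $\lambda=0$, both (17) and (11) equal $C_{iy}(a)$. The constant left open in the diagonal element therefore vanishes, and the stationary law for $r\to0$ is again $Dq$. Thus **the terms $g$ and $g^2$ are the same as at depinning**.

At first order in $r$, only one change of slope affects the stationary law. The correction to $\langle\varphi\rangle$ has the form $r\sum_y\langle\varphi(a)\,\Xi_y(a,a')\rangle$, with $\Xi_y(a,a)=0$. By (4) and normalization, it is proportional to $h\sum_y\partial_{a_y}\varphi$. It adds a multiple of $hU/b$ to $Z$, whose coefficient is fixed by $Z'(0)=1$.

From (9), keeping only the terms needed for the mixed derivative,
$$\omega=U\Big[1-\tfrac12G_0(a_y+a_y')+\big(\tfrac14G_0^2+\tfrac13UJ_{bbb}\big)a_ya_y'+\dots\Big].$$
The mixed derivative of $\sqrt{DD'}\,\omega$ is thus $U\delta^2/4+U^2J_{bbb}/3$. Applying $\partial_\lambda$, we obtain (14) with
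$$R^{\rm stat}=\tfrac14\delta^2+U\delta I+\tfrac23U(J_{bbb}-J_{111})+2U^2I_A.\tag{18}$$

## 5 Counterterms

In the following, $\{x\,;y\}$ means $x$ at depinning and $y$ in the statics. Expanding (14) gives $Z=\lambda+\sigma_R\lambda^2+\dots$, with the renormalized cusp
$$\sigma_R=1-3gI+g^2(3I^2+12I_A)-h\,\{2I^2+8I_A\,;\,3I^2+6I_A\},\tag{19}$$
where the integrals are taken at $b=1$. At depinning, (19) is exactly the slope at $0^+$ of eqs. (3)–(5) of Chauve, Le Doussal and Wiese [10], including their anomalous term.

Now take short-ranged elasticity in $d=4-\epsilon$. Absorb the factor $\epsilon I|_{b=1}$ into the couplings, so that
$$I=\frac{b^{-\epsilon/2}}\epsilon,\qquad I_A=b^{-\epsilon}I_A^0,\qquad I_A^0=\frac1{2\epsilon^2}+\frac1{4\epsilon}+O(1).$$
Define $\alpha=\tilde\Delta''(0^+)$ and $\gamma=-\tilde\Delta'(0^+)\tilde\Delta'''(0^+)$ from the rescaled renormalized correlator. The one-loop correction $-\frac12I[(\Delta-\Delta(0))^2]''$ gives
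$$g=\alpha+(3\alpha^2-4\gamma)/\epsilon,\qquad h=\gamma .$$

At the fixed point, $\alpha$ is independent of $m$, and $\sigma_R\propto m^\theta$ with $\theta:=\epsilon-\zeta$. Differentiating in $m$ at fixed bare couplings yields
$$\theta=3\alpha-6\alpha^2+\{4\,;3\}\gamma,\qquad \epsilon\alpha=3\alpha^2-4\gamma .$$
These agree with the FRG equations of [10] for both problems. In particular, section 4 reproduces the static anomalous coefficient, which was fixed there by requiring renormalizability. To order $\epsilon^2$,
$$\alpha=\frac\theta3+\frac{2\theta^2}9-\Big\{\frac43\,;1\Big\}\gamma,\qquad \gamma=-\frac{\zeta\theta}{12}.\tag{20}$$

Set $z=\sigma_RZ$, and rescale $\lambda$ by the same factor. From now on $b=1-2z$, $L=\ln b$, and primes denote $d/dz$. With $\hat P=P-3z^2/\epsilon$, eq. (14) becomes
$$\begin{aligned}\lambda={}&z-z^2+\alpha\hat P+\alpha^2\Big[\frac3\epsilon z\hat P'-\frac12(z^2Q)'+z^2\Big(\frac3{\epsilon^2}+12I_A^0\Big)\Big]\\&+\gamma\Big[R-\frac4\epsilon\hat P-z^2\Big\{\frac2{\epsilon^2}+8I_A^0\,;\,\frac3{\epsilon^2}+6I_A^0\Big\}\Big].\end{aligned}\tag{21}$$

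To expand the integrals, define
$$\hat I=-\frac L2+\frac{\epsilon L^2}8,\qquad \hat\delta=\int_b^1\hat I\,db,\qquad k=\frac{L^2}8-\frac L4,\qquad j=\int_b^1k\,db=z+\frac{bL}2-\frac{bL^2}8 .$$
Then $I=1/\epsilon+\hat I$, $\delta=2z/\epsilon+\hat\delta$ and $\hat P=z\hat\delta+z^2\hat I$. Up to terms vanishing with $\epsilon$,
$$I_A=I_A^0+\frac{\hat I}\epsilon+k,\qquad I_B=\frac\kappa{12b},$$
$$J_{bbb}-J_{111}=6zI_A^0+\frac{3\hat\delta}\epsilon+3j,\qquad J_{b11}-J_{111}=2zI_A^0+\frac{\hat\delta}\epsilon-z^2\mathcal M .$$
Here $\kappa=\frac4{\sqrt3}{\rm Cl}_2(\pi/3)=2.343907\ldots$, and ${\rm Cl}_2$ is the Clausen function.

The expression for $J_{b11}$ follows by subtracting the propagator $G$ twice at $b=1$, and writing the remaining bubble with a Feynman parameter:
$$\mathcal M=\int_0^\infty\frac{y\,dy}{(y+b)(y+1)^2}\int_0^1dx\,\ln[1+x(1-x)y].$$
This is a standard two-loop vacuum integral [16], with the value
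$$z^2\mathcal M=-\frac{bL+\Phi}2-z+\kappa\Big(\frac38-\frac z4\Big),\qquad \Phi(b)=\sqrt{b(4-b)}\;{\rm Cl}_2\Big(2\arcsin\frac{\sqrt b}2\Big).\tag{22}$$
The function $\Phi$ extends analytically to the plane cut along $b\le0$. It satisfies $d\Phi/db=(2-b)\Phi/[b(4-b)]-L/2$ and $\Phi(1)=3\kappa/4$. For large $b$, $\Phi/b\simeq-L^2/4-\pi^2/12$.

Inserting these expressions gives
$$Q=z\Big(\frac2{\epsilon^2}+8I_A^0\Big)+\frac{6z\hat I+3\hat\delta}\epsilon+\hat Q,\qquad \hat Q=\hat\delta\hat I+3j+4zk+z^2\mathcal M+\frac{\kappa z^2}{6b}.$$
Since $\hat\delta'=2\hat I$, we have $\frac12[z^2(6z\hat I+3\hat\delta)]'=3z\hat P'$. The $\alpha^2$ bracket in (21) thus reduces to $-\frac12(z^2\hat Q)'$. Likewise, the $\gamma$ bracket reduces to
$$\hat R^{\rm dep}=z\hat\delta\hat I+3zj+2z^2k,\qquad \hat R^{\rm stat}=\hat R^{\rm dep}+\tfrac14\hat\delta^2-zj .$$
All poles cancel, for every $z$.

## 6 Final result for the avalanche size distribution

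The universal generating function $z(\lambda)=\int ds\,p(s)(e^{\lambda s}-1)$ is determined by
$$\boxed{\ \lambda=z-z^2+\alpha\hat P-\frac{\alpha^2}2\,(z^2\hat Q)'+\gamma\hat R+O(\epsilon^3)\ }\tag{23}$$
with $\alpha$ and $\gamma$ given in (20), $b=1-2z$, $L=\ln b$, and
$$\begin{aligned}
\hat P&=z^2+\frac{z(1-3z)}2L+\epsilon\Big[\frac{z^2}2+\frac{zb}4L-\frac{z(1-3z)}8L^2\Big],\\
\hat Q&=2z+\Big(1-\frac{7z}2\Big)L-\Big(\frac58-\frac{7z}4\Big)L^2-\frac{\Phi(b)}2+\kappa\Big(\frac38-\frac z4+\frac{z^2}{6b}\Big),\\
\hat R^{\rm dep}&=3z^2+\Big(\frac{3z}2-4z^2\Big)L-\Big(\frac{5z}8-\frac{3z^2}2\Big)L^2,\\
\hat R^{\rm stat}&=\hat R^{\rm dep}-\frac{3z^2}4-\frac{zb}4L+\frac b{16}L^2 .
\end{aligned}$$
At order $\epsilon$ this reduces to the result of [1,3].

To obtain the density, write $\lambda=z-z^2+E$, and use $b$ as the integration variable in the inverse Laplace transform of $dz/d\lambda$:
$$p(s)=\frac{e^{-s/4}}s\int_{1-i\infty}^{1+i\infty}\frac{db}{4\pi i}\;e^{sb^2/4}\Big[1-sE+\frac{s^2E^2}2\Big]+O(\epsilon^3).\tag{24}$$
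This expansion holds at fixed $s$. It does not determine the far tail.

### 6.1 Moments

Expanding (23) as $\lambda=z-z^2+e_3z^3+e_4z^4+\dots$, one finds
$$e_3=2\alpha-(6+\kappa)\alpha^2+\{\tfrac52\,;2\}\gamma,$$
$$e_4=\big(\tfrac53+\tfrac56\epsilon\big)\alpha-\tfrac5{18}(59+5\kappa)\alpha^2+\{5\,;\tfrac{55}{12}\}\gamma .$$
The moments are $\langle s^3\rangle=6(2-e_3)$ and $\langle s^4\rangle=24(5-5e_3-e_4)$. The universal ratios $r_n=\langle S^{n+1}\rangle\langle S^{n-1}\rangle/\langle S^n\rangle^2$ measured in [6] are therefore
$$r_2=3-\theta+\frac{2+\kappa}6\theta^2+\Big\{\frac14\,;0\Big\}\gamma,\tag{25}$$
$$r_3=\frac53-\frac{5\theta}{27}+\frac{5(8+5\kappa)}{486}\theta^2+\Big\{\frac5{27}\,;\frac5{36}\Big\}\gamma.\tag{26}$$
Inserting the roughness exponents of [10] gives:

| | $\zeta$ | $r_2$ | $r_3$ |
|---|---|---|---|
| Depinning | $\frac\epsilon3+0.04777\epsilon^2$ | $3-\frac23\epsilon+0.3649\epsilon^2$ | $\frac53-\frac{10}{81}\epsilon+0.0956\epsilon^2$ |
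| Statics, random field | $\frac\epsilon3$ | $3-\frac23\epsilon+0.3218\epsilon^2$ | $\frac53-\frac{10}{81}\epsilon+0.0876\epsilon^2$ |

The second-order coefficients are large, so extrapolating to $d=1$ or $2$ will require a resummation.

### 6.2 Asymptotics for small avalanches

For $z\to-\infty$, eq. (23) gives
$$\begin{aligned}-\frac\lambda{z^2}={}&1-\alpha\Big[1-\frac{3L}2+\epsilon\Big(\frac12-\frac L2+\frac{3L^2}8\Big)\Big]+\alpha^2\Big[\frac54-\frac{\pi^2}8-\frac\kappa2-\frac{15L}4+\frac{9L^2}4\Big]\\&-\gamma\Big[\Big\{3\,;\frac94\Big\}-\Big\{4\,;\frac72\Big\}L+\frac{3L^2}2\Big].\end{aligned}$$
In the logarithm of this expression, the coefficient of $L^2$ is $\frac38(3\alpha^2-\epsilon\alpha-4\gamma)$. It vanishes at the fixed point. Hence $-\lambda\simeq\mathcal A\,z^2b^\psi$, with
$$\psi=\frac\theta2+\frac{\theta^2}4,\qquad \ln\mathcal A=-\frac\theta3-\frac{22+\pi^2+4\kappa}{72}\theta^2+\Big\{\frac13\,;\frac34\Big\}\gamma .$$
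Inverting the Laplace transform,
$$p(s)\simeq\frac{(2^\psi\mathcal A)^{1-\tau}}{|\Gamma(1-\tau)|}\;s^{-\tau},\qquad \tau=1+\frac1{2+\psi}=2-\frac2{d+\zeta}+O(\epsilon^3).\tag{27}$$
In both problems, the exponent agrees with the scaling relation of Narayan and Fisher [17]. This relation was not used above, so it provides a further check. Eq. (27) also gives the universal amplitude to order $\epsilon^2$.

### 6.3 Statics versus depinning

One might expect the two distributions to be the same function of $d$ and $\zeta$, as they are at one loop. This is not the case. At equal $z$, $\epsilon$ and $\zeta$, eqs. (20) and (23) give
$$\lambda^{\rm stat}-\lambda^{\rm dep}=\frac{\zeta(\epsilon-\zeta)}{576}\Big[20z^2+4zL-3bL^2\Big]+O(\epsilon^3).\tag{28}$$
The two scaling functions therefore differ whenever $0<\zeta<\epsilon$. For periodic disorder, where $\zeta=0$, they still coincide at two loops.

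## 7 Durations and shapes

The stationary law (7) does not depend on the observable, so it also applies to time-dependent sources at depinning. In the Martin-Siggia-Rose formalism of [1], the slopes enter the action as $\sum_x\int_ta_x(u_{xt})\,n_{xt}$, with $n=\tilde u\dot u$. Let the avalanche start at $t=0$, and set $N_x=\int_tn_{xt}$.

To our order the slopes are Gaussian, with covariance $v-h|u-u'|$. Averaging over them replaces $a_x$ in the multilinear weight $D$ by $-\int_t[v-h(u_{xt}-u_{x0})]\,n_{xt}$. Expanding $\ln D$, and adding the second term of (7), gives
$$\begin{aligned}\mathcal S={}&\mathcal S_{\rm BFM}+g\sum_x\Big(\frac{N_x^2}2-C_0N_x\Big)+\frac{g^2}2\sum_{xy}C_{xy}^2N_xN_y\\&+h\sum_x\Big[\int_{t<t'}n_{xt}n_{xt'}(u_{xt'}-u_{xt})-C_0\int_tn_{xt}(u_{xt}-u_{x0})-J_{111}N_x\Big].\end{aligned}\tag{29}$$
The term $-gC_0N_x$ is the mass counterterm of [1,5], which here comes from the stationary state. The terms containing $C$ and $J_{111}$ at the next order are its two-loop extension. Eq. (29) reduces durations and shapes at two loops to averages in the BFM. I have not evaluated these averages.

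## 8 Summary and Outlook

The exact solution of the BFM extends to Markov-modulated slopes, and its stationary state can be found explicitly. This reduces the two-loop size distribution to derivatives of the instanton. The result (23) is finite, reproduces the known two-loop renormalization of the cusp, and has the expected small-size exponent. Eq. (28) answers the question raised in [1]: static and dynamic avalanches differ at order $\epsilon^2$.

Natural next steps are to evaluate (29) for durations and shapes, and to renormalize (14) for long-ranged elasticity. A comparison of resummed moment ratios with simulations also remains to be done.

## Appendix: A particle in Gaussian short-range disorder

The following calculations are not needed for the derivation. They test (13), (14) and (18) on a different landscape, with the physical signs of $g$ and $h$.

Take $d=0$ and an Ornstein-Uhlenbeck force, $\Delta=e^{-\mu|u|}/\mu$, so that $g=\mu$ and $h=-\mu^2$. The integrals become
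$$G_0=J_{b11}=b^{-1},\quad I=b^{-2},\quad J_{bbb}=b^{-3},\quad I_A=b^{-4},\quad I_B=b^{-5}.$$

**Depinning.** The variable $a=\mu F$ is Markov. The arguments of section 2 give
$$\mathcal U^2+2\mu\partial_a\mathcal U-(1+a)\,\mathcal U+\mu^2\partial_a^2-\mu a\partial_a+\lambda=0,\qquad Z=\big\langle[1-a-\mathcal U(0)]\,\mathcal U(\lambda)1\big\rangle,$$
where $a$ is Gaussian with variance $\mu$.

At $\lambda=-3/4$, expand $\mathcal U1=U_0+\mu U_1+\mu^2U_2$. With $\beta=\sqrt{(1+a)^2+3}$, one finds
$$U_0=\frac{1+a-\beta}2,\qquad U_1=-\frac{(1+\beta)U_0}{\beta^3},\qquad U_2\big|_{a=0}=-\frac{73}{512}.$$
The term containing $\mathcal U(0)$ contributes $\mu^2/4$. Altogether,
$$Z=-\frac12-\frac5{32}\mu+\frac{679}{2048}\mu^2 .$$
Eqs. (10) and (13) at $b=2$ give the same first-order term. At second order they give $135/2048$ from $g^2$ and $544/2048$ from $h$, which sum to the same value.

**Statics.** Solve (15) for this process in powers of $\mu$ and $\lambda$. Then average over $a$, which is symmetric with variance $\mu-\mu^2+\dots$. This gives
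$$Z=\lambda+(1-3\mu+24\mu^2)\lambda^2+(2-20\mu+294\mu^2)\lambda^3+\dots$$
Eqs. (10) and (18) reproduce these coefficients, with $24=15+9$ and $294=210+84$.
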